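\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cum}{\mathrm{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
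\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\let\phi=\varphi
\allowdisplaybreaks

\title{\scshape Infinitesimal Freeness of Wigner and Deterministic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when independent Wigner matrices with real pseudo-variances are asymptotically real infinitesimally free from deterministic matrices. This settles a question of Gurrola-Viramontes and Mingo. We also determine when their freeness theorem survives for non-real pseudo-variances. In every case a universal rule holds with amalgamation over the diagonal. These results come from an explicit formula for the $1/N$ correction for matrices with independent entries, arbitrary bounded variance and pseudo-variance profiles, and arbitrary bounded deterministic coefficients. For smooth test functions the formula needs only four moments.
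\end{abstract}

\section{Introduction}

Independent Wigner matrices are asymptotically free from each other and from bounded deterministic matrices, see \cite{dy} and \cite[Thm.~5.4.5]{agz}. The next term in the expansion of a mixed moment, of order $1/N$, is less universal. For one matrix it involves the diagonal variance, the pseudo-variance and the fourth moment of the entries \cite{kkp,by,bx,em}. For several matrices the natural framework is infinitesimal freeness \cite{bs,fn}, together with its real version, which C\'ebron and Mingo \cite{cm} introduced for orthogonally invariant ensembles.

Gurrola-Viramontes and Mingo \cite{gm} recently proved that independent Wigner matrices with moments of all orders and real pseudo-variance are asymptotically real infinitesimally free. They take the pseudo-variance real in order to simplify the calculations. In \cite[\S6]{gm} they expect the freeness to extend to constant matrices, as it does for orthogonally invariant ensembles \cite{cm}; constant matrices of finite rank had been treated by Au \cite{au21}.

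We show that there is an obstruction to each of these two extensions, and we give a necessary and sufficient condition for each. Both obstructions come from diagonal entries. They disappear when the scalars are replaced by the diagonal matrices, and we obtain a form of real infinitesimal freeness that holds for all pseudo-variances and all bounded deterministic matrices. Underlying this is a formula for the $1/N$ correction that does not require identically distributed entries.

Several cases of such a formula are known. Reker \cite{re} gives the $1/N$ term for products of functions of a Wigner matrix and deterministic matrices, assuming all moments and zero pseudo-variance. Her result reaches mesoscopic scales, which we do not consider. Dallaporta and F\'evrier \cite{df} treat a Wigner matrix plus a diagonal matrix, and covariance matrices are treated in \cite{ny,mgt}. Correction terms for polynomials in Wigner matrices occur in the work of Anderson \cite{an} and of Belinschi and Capitaine \cite{bc} on strong convergence. For GUE and deterministic matrices Parraud \cite{pa} has an expansion to all orders.

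The role of the diagonal at first order was found in \cite{sh,acdgm}. For fluctuations of traces, Hadamard products appear in the work of Male, Mingo, P\'ech\'e and Speicher \cite{mmps}. Male \cite{ma} gave a second order rule over the diagonal for zero pseudo-variance, under a hypothesis which is essentially what we call flatness below.

\subsection{Wigner matrices and ensembles with independent entries}

\begin{definition}
A \emph{Wigner matrix} is a Hermitian matrix $W=N^{-1/2}(W_{ij})$ whose entries $W_{ij}$, $i\le j$, are independent and centred. There is one law on the diagonal and one above it, neither depends on $N$, and $\esp W_{11}^2+\esp|W_{12}|^4<\infty$. We put
\[
\sigma^2=\esp|W_{12}|^2,\qquad \theta=\esp W_{12}^2\in\C,\qquad s^2=\esp W_{11}^2,\qquad \kappa'=s^2-\sigma^2-\theta .
\]
The number $\theta$ is the \emph{pseudo-variance}, denoted $r^2$ in \cite{gm}.
\end{definition}

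\begin{definition}
An \emph{ensemble} is a finite family $X=(X_a)_{a\in I}$ of $N\times N$ Hermitian matrices $X_a=N^{-1/2}(\xi^a_{ij})$, given for each $N$, such that
\begin{itemize}
\item the vectors $\xi_{ij}=(\xi^a_{ij})_{a\in I}$, $i\le j$, are independent and centred;
\item the families $\{|\xi_{ij}|^4\}_{i<j,\,N}$ and $\{|\xi_{ii}|^2\}_{i,\,N}$ are uniformly integrable.
\end{itemize}
The laws may depend on $i$, $j$ and $N$. We say that $X$ \emph{has all moments} if $\sup_{i,j,N}\esp|\xi_{ij}|^p<\infty$ for every $p$. The \emph{profiles} of $X$ are the $N\times N$ matrices $S^{ab}$, $T^{ab}$ with
\[
S^{ab}_{ij}=\esp[\xi^a_{ij}\xi^b_{ji}],\qquad T^{ab}_{ij}=\esp[\xi^a_{ij}\xi^b_{ij}]\qquad(i\ne j).
\]
On the diagonal we choose any uniformly bounded real positive semi-definite matrices $(S^{ab}_{ii})_{a,b}$ and set $T^{ab}_{ii}=\esp[\xi^a_{ii}\xi^b_{ii}]-S^{ab}_{ii}$.
\end{definition}

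Finitely many independent Wigner matrices $(W_u)_{u\in J}$ and their transposes form an ensemble, which we call a \emph{Wigner family}. Here $I=J\times\{\pm1\}$, $X_{(u,1)}=W_u$ and $X_{(u,-1)}=W_u^t$. We define $\bar a$ by $X_{\bar a}=X_a^t$, that is, by changing the sign, and we always choose $S^{ab}_{ii}=\re S^{ab}_{12}$.

\subsection{Statement of results}

We write $\tr=N^{-1}\Tr$. It will be useful to let the constant matrices be random, provided that they are independent of the Wigner matrices.

\begin{definition}
Let $\cD$ be a unital algebra with an adjoint and a transpose, represented for each $N$ by random $N\times N$ matrices. We use one letter for an element and its image. We call $\cD$ \emph{admissible} if $\sup_N\esp\|d\|^p<\infty$ for all $d\in\cD$ and all $p$, and there are linear functionals $\phi,\phi'$ on $\cD$ such that
\begin{equation}\label{eq:adm}
\esp\prod_{l=1}^k\tr d_l=\prod_{l=1}^k\big(\phi(d_l)+N^{-1}\phi'(d_l)\big)+o(N^{-1})
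\end{equation}
for all $k$ and $d_1,\dots,d_k\in\cD$. We call $\cD$ \emph{flat} if, for all $d\in\cD$,
\[
\frac1N\sum_i\esp|d_{ii}-\phi(d)|^2\to0,
\]
and \emph{balanced} if, for all $d_1,\dots,d_4\in\cD$,
\[
\frac1{N^2}\sum_{i,j}\sgn(j-i)\,\esp\big[(d_1)_{jj}(d_2)_{ii}(d_3)_{jj}(d_4)_{ii}\big]\to0 .
\]
\end{definition}

For deterministic matrices, admissibility says only that the norms are bounded and that a limiting infinitesimal law exists. A flat algebra is balanced, because $\sum_{i,j}\sgn(j-i)=0$.

\begin{theorem}\label{thm:main}
Let $(W_u)_{u\in J}$ be independent Wigner matrices with all moments and real pseudo-variances, and let $\cD$ be admissible and independent of them. Let $\cZ$ be the set of all fourth joint cumulants of $W^{(u)}_{12}$ and its complex conjugate, for $u\in J$. Consider the statement
\begin{center}
$(\mathrm F)$\quad $\cD$ and the $W_u$, $u\in J$, are asymptotically real infinitesimally free.
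\end{center}
\begin{itemize}
\item[$(a)$] If all $\kappa_u'=0$ and $\cZ=\{0\}$, then $(\mathrm F)$ holds.
\item[$(b)$] If all $\kappa'_u=0$ and $\{0\}\ne\cZ\subset\ii\R$, then $(\mathrm F)$ holds if and only if $\cD$ is balanced.
\item[$(c)$] In every other case, $(\mathrm F)$ holds if and only if $\cD$ is flat.
\end{itemize}
\end{theorem}

The freeness theorem of \cite{gm} is the case $\cD=\C$. Its cumulant formulas are recovered in Remark~\ref{rem:recover}.

\begin{corollary}\label{cor:complex}
Two or more independent Wigner matrices with all moments are asymptotically real infinitesimally free if and only if one of the following holds:
\begin{itemize}
\item all the pseudo-variances are real;
\item exactly one is not real, and for each of the other matrices $\kappa'$ and all fourth joint cumulants of $W_{12}$ and $\overline{W_{12}}$ vanish.
\end{itemize}
\end{corollary}

We turn to the rule that holds in general.

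\begin{notation}
A \emph{monomial} of degree $m$ is a word $Q=D_0x_{a_1}D_1\cdots x_{a_m}D_m$ in self-adjoint variables $x_a$, with deterministic coefficients $D_l\in M_N(\C)$. An $N$-dependent polynomial is \emph{bounded} if the number of its monomials, their degrees and the norms of their coefficients are bounded. Let $\eta_{ab}(D)$ be the diagonal matrix with entries $N^{-1}\sum_jS^{ab}_{ij}D_{jj}$. Define a linear map $\cE$ from polynomials to $M_N(\C)$ by
\begin{equation}\label{eq:E}
\cE(D)=D,\qquad \cE(Dx_aQ)=\sum_{Q=Q_1x_bQ_2}D\,\eta_{ab}(\cE Q_1)\,\cE Q_2 .
\end{equation}
This is the law of an operator-valued semi-circular family \cite{sh}; thus $\cE(Q)$ is a sum over the non-crossing pairings of the variables of $Q$. With $\circ$ the entrywise product, define a bilinear map $\cK$ by
\begin{equation}\label{eq:K}
\cK(A,B)=\sum_{k\ge0}N^{-k}\sum(\cE A_0\circ\cE B_0)\,T^{a_1b_1}(\cE A_1\circ\cE B_1)\cdots T^{a_kb_k}(\cE A_k\circ\cE B_k).
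\end{equation}
The inner sum is over all factorizations $A=A_0x_{a_1}A_1\cdots x_{a_k}A_k$ and $B=B_0x_{b_1}B_1\cdots x_{b_k}B_k$ of the monomials $A$ and $B$, obtained by selecting $k$ of the variables in each.
\end{notation}

Suppose that an ensemble splits into independent subfamilies, which we call \emph{colours}. We then take $S_{ii}^{ab}=0$ for $a,b$ of different colours. Deterministic matrices receive an additional colour $0$.

\begin{theorem}\label{thm:diag}
Let $X$ be such an ensemble, with all moments. Let each of $y_1,\dots,y_n$ be either a deterministic matrix of bounded norm, or a bounded polynomial with diagonal coefficients in the variables of one colour. Assume that cyclically adjacent $y_l$ have different colours, and that each $\cE(y_l)$ has zero diagonal. If $n\ge3$, or if $n=2$ and $X$ is a Wigner family, then
\[
\esp\Tr\big[(y_1\cdots y_n)(X)\big]=
\begin{cases}
\Tr\big[\cK(y_1,y_{k+1})\cK(y_2,y_{k+2})\cdots\cK(y_k,y_{2k})\big]+o(1),&n=2k,\\
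o(1),&n\text{ odd}.
\end{cases}
\]
\end{theorem}

Here $\cK(y_l,y_{l+k})$ vanishes unless its arguments have the same colour, and then it depends on that colour alone. It takes the place of the number $\phi(y_ly_{l+k}^t)$ in the scalar rule \eqref{eq:rule} below.

\begin{notation}
Let $Q$ be a monomial of degree $m$, and let $V\subseteq[m]$ have $r\geq1$ elements. Reading $Q$ cyclically and cutting at the positions in $V$, we write it as $x_{b_1}Q_1\cdots x_{b_r}Q_r$. Put $M_l=\cE(Q_l)$. With $\cum_r$ denoting classical joint cumulants, set
\begin{align*}
\Lambda_2(Q)&=\sum_{k\ge1}\ \sum_{|V|=2k}N^{-k}\Tr\Big[\prod_{l=1}^kT^{b_lb_{l+k}}(M_l\circ M_{l+k})\Big],\\
\Lambda_3(Q)&=\sum_{|V|=3}\ \sum_{\mathrm{cyc}}N^{-3/2}\sum_{i\ne j}\cum_3(\xi^{b_1}_{ij},\xi^{b_2}_{ji},\xi^{b_3}_{ij})\,(M_1)_{jj}(M_2)_{ii}(M_3)_{ji},\\
\Lambda_4(Q)&=\sum_{|V|=4}N^{-2}\sum_{i\ne j}\cum_4(\xi^{b_1}_{ij},\xi^{b_2}_{ji},\xi^{b_3}_{ij},\xi^{b_4}_{ji})\,(M_1)_{jj}(M_2)_{ii}(M_3)_{jj}(M_4)_{ii}.
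\end{align*}
Here $\sum_{\mathrm{cyc}}$ runs over the three cyclic relabellings of the pairs $(b_l,M_l)$. We extend $\Lambda=\Lambda_2+\Lambda_3+\Lambda_4$ linearly.
\end{notation}

\begin{theorem}\label{thm:exp}
Let $X$ be an ensemble.
\begin{itemize}
\item[$(i)$] If $X$ has all moments, then for monomials $Q$ of a fixed degree, uniformly in the coefficients,
\[
\big|\esp\Tr Q(X)-\Tr\cE(Q)-\Lambda(Q)\big|\le o(1)\prod_l\|D_l\| .
\]
\item[$(ii)$] Assume no further moments. Let $P$ be a bounded self-adjoint polynomial, and let $\mu_N$ be the compactly supported probability measure with moments $\tr\cE(P^n)$. Suppose that $\Lambda(P^n)$ converges for every $n$, as is always the case along a subsequence. Then the limits are the moments of a unique compactly supported distribution $\nu$, of order at most $6$, and
\[
\esp\tr f(P(X))=\int f\,\dd\mu_N+\frac{\nu(f)}N+o(N^{-1})
\]
for every $f\in C^6(\R)$ of bounded variation.
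\end{itemize}
\end{theorem}

\subsection{Outline of the paper}
Definitions and standard inequalities are collected in \textbf{\S2}. In \textbf{\S3} we truncate the entries and set up a comparison with Gaussian matrices. The terms of Theorem~\ref{thm:exp} are computed one at a time in \textbf{\S4}. In \textbf{\S5} we evaluate $\Lambda$ on alternating words and deduce Theorem~\ref{thm:diag}, Theorem~\ref{thm:main} and Corollary~\ref{cor:complex}. Examples are given in \textbf{\S6}.

\section{Preliminaries}

\subsection{Real infinitesimal freeness}

Let $\cA$ be a unital algebra with a transpose, and let $\phi,\phi'$ be tracial functionals with $\phi(1)=1$, $\phi'(1)=0$ and $\phi(y^t)=\phi(y)$. Unital subalgebras $\cA_u$, closed under the transpose, are \emph{real infinitesimally free} if they are free for $\phi$ and
\begin{equation}\label{eq:rule}
\phi'(y_1\cdots y_n)=\begin{cases}\prod_{l=1}^k\phi(y_ly_{l+k}^t),&n=2k,\\0,&n\text{ odd},\end{cases}
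\end{equation}
whenever $n\ge2$, $y_l\in\cA_{u_l}$, $\phi(y_l)=0$ and $u_1\ne u_2\ne\dots\ne u_n\ne u_1$. The definition in \cite{cm,gm} also prescribes the value when $u_n=u_1$. That case follows from \eqref{eq:rule} by moving $y_n$ to the front and centring $y_ny_1$, so the definitions agree.

In Theorem~\ref{thm:main}, $\cA$ is the free product of $\cA_0=\cD$ and the algebras $\cA_u=\C\langle x_{(u,1)},x_{(u,-1)}\rangle$. Statement (F) means that $\esp\tr y=\phi(y)+N^{-1}\phi'(y)+o(N^{-1})$ for all $y\in\cA$, with functionals that make these subalgebras real infinitesimally free.

\subsection{Matrix norms}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and we put $|A|_*=N^{-1}\sum_{i,j}|A_{ij}|$. The letter $C$ denotes a constant independent of $N$. The letter $\Gamma$ denotes a quantity $C(1+\max_a\|Y_a\|)^C$, where $Y$ is the tuple of matrices under discussion. Both may change from line to line.

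By the Cauchy--Schwarz inequality, each row and column of $A\circ B$ has absolute sum at most $\|A\|\|B\|$, and
\begin{equation}\label{eq:had}
|A\circ B|_*\le N^{-1}\|A\|_2\|B\|_2\le\|A\|\|B\|,\qquad \sum_j|A_{ij}|\le\sqrt N\|A\| .
\end{equation}
It follows that, for a monomial of fixed degree,
\begin{equation}\label{eq:bounded}
\|\cE(Q)\|+|\Lambda(Q)|\le C\prod_l\|D_l\| .
\end{equation}
Since $\|S^{ab}\|_1\le\sqrt N\|S^{ab}\|_2$, the singular value decomposition gives unit vectors $v_r,w_r$ and numbers $\tau_r\ge0$ with
\begin{equation}\label{eq:svd}
S^{ab}=\sum_r\tau_r\,v_rw_r^t,\qquad\sum_r\tau_r\le CN^{3/2}.
\end{equation}

We use two facts about a real $N\times N$ matrix $A$ with independent centred entries. If $\esp A_{ij}^4=O(N^{-2})$ uniformly, then $\esp\|A\|=O(1)$ by Lata\l a's theorem \cite{la}. If the entries are bounded by $\beta$, or are Gaussian with variance at most $\beta^2$, then
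\[
\mathbb P(\|A\|\ge\esp\|A\|+t)\le Ce^{-t^2/(C\beta^2)}
\]
by Talagrand's inequality or Gaussian concentration \cite{le}. We apply these facts to the real and imaginary parts of the upper triangle of a Hermitian matrix.

\subsection{Gaussian ensembles}

A Gaussian ensemble $Z$ with profiles $(S,T)$ is determined by
\[
N\,\esp[Z^a_{ij}Z^b_{pq}]=\delta_{iq}\delta_{jp}S^{ab}_{ij}+\delta_{ip}\delta_{jq}T^{ab}_{ij}.
\]
In our estimates for such ensembles, the constants depend on the profiles only through a bound on their entries. For a polynomial $g$ in the entries, Wick's formula gives
\begin{equation}\label{eq:ibp}
\esp[Z^a_{pq}\,g]=\frac1N\sum_b\esp\Big[S^{ab}_{pq}\frac{\partial g}{\partial Z^b_{qp}}+T^{ab}_{pq}\frac{\partial g}{\partial Z^b_{pq}}\Big].
\end{equation}
By the facts above, there is a constant $K$ such that for $Y=Z$
\begin{equation}\label{eq:norm}
\esp\big[\Gamma;\ \max_a\|Y_a\|>K\big]=O(N^{-p})\quad\text{for every }p .
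\end{equation}
In particular $\esp\Gamma\le C$. Suppose that the derivative of a matrix function $A(Y)$ in any direction $h=(h_a)$ has Hilbert--Schmidt norm at most $\omega\Gamma\max_a\|h_a\|_2$. Then the Gaussian Poincar\'e inequality gives, for deterministic $U$,
\begin{equation}\label{eq:poincare}
\Var\Tr(A(Z)U)\le C\omega^2N^{-1}\|U\|_2^2 .
\end{equation}

Given an ensemble $X$ with profiles $(S,T)$, let $G$ be the Gaussian ensemble with the same profiles. Let $H$ be the one with profiles $(S,0)$; its entries are circular complex Gaussian vectors off the diagonal and real Gaussian vectors on it. We take $X$, $G$ and $H$ independent.

\section{Basic calculations: reduction to Gaussian matrices}

Let $\delta_N$ be the largest of the numbers $\esp[|\xi_{ij}|^4;|\xi_{ij}|>N^{3/8}]$, $i<j$, and $\esp[|\xi_{ii}|^2;|\xi_{ii}|>N^{3/8}]$. Then $\delta_N\to0$. Put $\epsilon_N=\max(\delta_N^{1/8},N^{-1/8})$. Let $\check\xi_{ij}$ equal $\xi_{ij}$ if $|\xi_{ij}|\le\epsilon_N\sqrt N$ and $0$ otherwise, and let $\check X$ be the resulting tuple of matrices. For $e=\{i,j\}$, where $i=j$ is allowed, $X_e$ and $\check X_e$ denote the vectors of $(i,j)$-entries, regarded as real vectors.

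\begin{lemma}\label{lem:trunc}
The expected number of $e$ with $\check X_e\ne X_e$ is $o(1)$. The norms of the differences between the means of $\check X_e$ and $X_e$, and between their covariances, have sum $o(1)$ over all $e$. The third and fourth cumulants of $\check\xi_{ij}$ and $\xi_{ij}$ differ by $o(1)$, uniformly in $i\ne j$. Finally, \eqref{eq:norm} holds for $Y=\check X$ and a suitable $K$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\esp[|\xi_{ij}|^r;|\xi_{ij}|>\epsilon_N\sqrt N]$ is $o(N^{r/2-2})$ for $i<j$ and $0\le r\le4$. It is $o(N^{r/2-1})$ for $i=j$ and $0\le r\le2$. This gives the first three claims.

The diagonal of $\check X_a$ has norm at most $\epsilon_N$. Split the rest as $X'_a+X''_a$, where $X'$ keeps the entries with $|\xi_{ij}|\le N^{3/8}$. We have $\|\esp X_a'\|\le CN^{1/2-9/8}$, and the entries of $X'_a$ are bounded by $N^{-1/8}$. By \S2.2, $\|X_a'\|\le C$ outside an event of probability at most $Ce^{-N^{1/4}/C}$.

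An entry of $X_a''$ is non-zero with probability $O(N^{-3/2})$. So for fixed $r$, outside an event of probability $O(N^{1-r/2})$, every row has fewer than $r$ non-zero entries. In that case $\|X''_a\|\le r\epsilon_N$, which is at most $1$ for large $N$. As $r$ is arbitrary and $\|\check X_a\|\le N\epsilon_N$ always, \eqref{eq:norm} follows.
\end{proof}

Put $Y_t=\sqrt t\,\check X+\sqrt{1-t}\,G$. The next lemma is the cumulant expansion of \cite{kkp}, combined with interpolation as in \cite{lp}. For a function $\Phi$ of a Hermitian tuple, $\partial_e^k\Phi$ is the tensor of $k$th derivatives in the entries at $e$. We write $|\partial_e^k\Phi|^\sharp(Y)$ for the supremum of its norm over tuples that differ from $Y$ only at $e$, by a vector of length at most $1$.

\begin{lemma}\label{lem:interp}
Let $\Phi$ be smooth with derivatives of polynomial growth, and choose $l_e\in\{2,4\}$ for each $e$. For $0<t<1$ and large $N$,
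\[
\frac{\dd}{\dd t}\esp\Phi(Y_t)=\sum_e\sum_{k=3}^{l_e}\frac{t^{k/2-1}}{2(k-1)!}\big\langle\cum_k(\check X_e),\esp\,\partial_e^k\Phi(Y_t)\big\rangle+\frac{R}{\sqrt t},
\]
where
\[
|R|\le C\sum_e\esp|\check X_e|^{l_e+1}\;\esp|\partial_e^{l_e+1}\Phi|^\sharp(Y_t)+o(1)\max_{e;\,k=1,2}\esp|\partial_e^k\Phi(Y_t)| .
\]
\end{lemma}

\begin{proof}
For a real random vector $z$ with $|z|\le\epsilon$ and a smooth function $g$,
\begin{align*}
\esp[z_\alpha g(z)]={}&\sum_{k=1}^l\frac1{(k-1)!}\sum_{\beta_2,\dots,\beta_k}\cum_k(z_\alpha,z_{\beta_2},\dots,z_{\beta_k})\,\esp\,\partial_{\beta_2}\cdots\partial_{\beta_k}g(z)\\
&+O\Big(\esp|z|^{l+1}\sup_{|z'|\le\epsilon}|\partial^lg(z')|\Big).
\end{align*}
Indeed, for polynomials of degree less than $l$ this is the moment-cumulant relation, with no error. For the Taylor remainder of $g$ at $0$, each term is bounded by the stated error, by H\"older's inequality.

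Now
\[
\frac{\dd}{\dd t}\esp\Phi(Y_t)=\frac12\sum_e\esp\big\langle t^{-1/2}\check X_e-(1-t)^{-1/2}G_e,\ \partial_e\Phi(Y_t)\big\rangle .
\]
Apply the expansion to $z=\check X_e$, conditionally on all other variables, and apply Gaussian integration by parts to $G_e$. By Lemma~\ref{lem:trunc}, the terms with $k\le2$ cancel up to the second part of the bound on $R$. The remainders give the first part, because $2\epsilon_N\le1$.
\end{proof}

Until the end of \S4, monomials have coefficients of bounded norm, and all estimates are uniform in these coefficients. Inside an expectation we often write $Q$ for its value at the ensemble in question.

\begin{lemma}\label{lem:iso}
Let $Q$ be a monomial and let $v,w$ be unit vectors. Then $\esp|v^*(Q(Y)-\cE Q)w|^2$ is $O(N^{-1})$ if $Y$ is a Gaussian ensemble, and $o(1)$ if $Y=Y_t$. Both bounds are uniform in $v$, $w$ and $t$.
\end{lemma}

\begin{proof}
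Let $Y$ be Gaussian. The variance is $O(N^{-1})$ by \eqref{eq:poincare}, so it remains to estimate the mean. We use induction on the degree, degree $0$ being trivial. For $Q=Dx_aQ'$, \eqref{eq:ibp} gives
\[
\esp Q=\sum_{Q'=Q_1x_bQ_2}D\,\esp\big[\eta_{ab}(Q_1)Q_2+N^{-1}(T^{ab}\circ Q_1^t)Q_2\big].
\]
The second term has norm $O(N^{-1/2})$, since $\|T^{ab}\circ Q_1^t\|_2\le\Gamma\sqrt N$. By induction, each entry of the diagonal matrix $\eta_{ab}(Q_1-\cE Q_1)$ is $O(N^{-1/2})$ in $L^2$. Hence so is the length of the vector $v^*D\eta_{ab}(Q_1-\cE Q_1)$. We may therefore replace $Q_1$ by $\cE Q_1$, and then $\esp Q_2$ by $\cE Q_2$, at a cost $O(N^{-1/2})$. What remains is \eqref{eq:E}.

For $Y_t$, let $\psi(Y)=v^*(Q(Y)-\cE Q)w$ and $\Phi=|\psi|^2$. Put
\[
\rho_i=\sum_{Q=Ax_aB}\big(|(v^*A(Y))_i|^2+|(B(Y)w)_i|^2\big),\qquad\text{so that}\quad\sum_i\rho_i\le\Gamma .
\]
If $h$ is supported at $e=\{i,j\}$, then $\psi(Y+h)-\psi(Y)$ is a sum of terms $v^*A(Y)h_a\cdots h_bB(Y)w$, each with at least one factor $h$. Here $A$ is an initial segment of $Q$ and $B$ is a final segment. So $|\partial_e^k\psi|^\sharp\le\Gamma(\rho_i+\rho_j)$ for $k\ge1$, and the same bound holds for $\Phi$.

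Apply Lemma~\ref{lem:interp} with all $l_e=2$. Since $\esp|\check X_e|^3$ is $O(N^{-3/2})$ off the diagonal and $O(N^{-1})$ on it, we get $R=O(N^{-1/2})+o(1)$. Integration gives $\esp\Phi(Y_t)=\esp\Phi(G)+o(1)=o(1)$.
\end{proof}

\section{The Asymptotic Expansion of Traces}

We treat two kinds of function together. The first is $F(Y)=\Tr Q(Y)$ for a monomial $Q$, and then we put $\omega=1$. The second is $F(Y)=\Tr e^{\ii\lambda P(Y)}$ for a bounded self-adjoint $P$ and $\lambda\in\R$, and then we put $\omega=1+|\lambda|$. In both cases
\begin{equation}\label{eq:deriv}
\frac1{k!}\frac{\dd^k}{\dd s^k}F(Y+sh)\Big|_{s=0}=\int\Tr(h_{b_1}A_1\cdots h_{b_k}A_k)\,\dd\pi_k .
\end{equation}
Here $\pi_k$ is a complex measure of total variation at most $C\omega^k$, independent of $Y$ and $h$. It is carried by tuples $(b_l,A_l)_{l\le k}$ in which each $A_l$ is a product of boundedly many monomials in $Y$ and unitaries $e^{\ii\lambda'P(Y)}$, $|\lambda'|\le|\lambda|$.

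In the first case the integral is the sum over $|V|=k$, with $A_l=Q_l(Y)$. In the second case, \eqref{eq:deriv} follows by repeated use of the Leibniz rule and Duhamel's formula
\[
\dd e^{\ii\lambda P}=\ii\lambda\int_0^1e^{\ii s\lambda P}(\dd P)e^{\ii(1-s)\lambda P}\,\dd s .
\]
The same formula shows that \eqref{eq:poincare} applies to each $A_l$. Also $\|A_l\|\le\Gamma$, and hence $|\partial_e^kF|^\sharp\le\omega^k\Gamma$.

If the profiles of a Gaussian ensemble depend affinely on $t$, with derivatives $\dot S$ and $\dot T$, then integration by parts and \eqref{eq:deriv} give
\begin{equation}\label{eq:gauss}
\frac{\dd}{\dd t}\esp F=\frac1N\int\sum_{i,j}\esp\Big[\dot S^{b_1b_2}_{ij}(A_1)_{jj}(A_2)_{ii}+\dot T^{b_1b_2}_{ij}(A_1\circ A_2)_{ji}\Big]\dd\pi_2 .
\end{equation}

\subsection{The leading term}

We compare $H$ with its free limit by repeatedly doubling the dimension. Interpolation between a system and two independent halves is an idea of Guerra and Toninelli \cite{gt}. Related comparisons with free models are made in \cite{cgp,bbvh}.

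\begin{lemma}\label{lem:lead}
The measures $\mu_N$ exist and are supported in a fixed compact interval. Moreover,
\begin{align*}
\esp\Tr Q(H)&=\Tr\cE(Q)+O(N^{-1/2}),\\
\esp\Tr e^{\ii\lambda P(H)}&=N\int e^{\ii\lambda x}\,\dd\mu_N(x)+O(\omega^4N^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
Let $H^{(m)}$ be the Gaussian ensemble of size $mN$, indexed by $[N]\times[m]$, with profiles $S_{(i,\alpha),(j,\beta)}=S_{ij}$ and $T=0$. Replace each coefficient $D$ by $D\otimes\one_m$; this replaces $\cE(Q)$ by $\cE(Q)\otimes\one_m$. Put $f_m=(mN)^{-1}\esp F(H^{(m)})$.

Fix $N$ and let $m\to\infty$. By Lemma~\ref{lem:iso}, $\esp\tr Q(H^{(m)})\to\tr\cE(Q)$. Together with \eqref{eq:norm}, this shows that the mean spectral measure of $P(H^{(m)})$ converges to a measure $\mu_N$ with the stated moments and support. So $f_m$ tends to $\tr\cE(Q)$ or to $\int e^{\ii\lambda x}\dd\mu_N$, respectively.

Let $\chi_\alpha=1$ for $\alpha\le m$ and $\chi_\alpha=-1$ for $m<\alpha\le2m$. Consider the ensemble of size $2mN$ with profiles $S_{ij}(1+t\chi_\alpha\chi_\beta)$ and $0$. At $t=0$ it is $H^{(2m)}$. At $t=1$ it is the direct sum of two independent copies of $H^{(m)}$. Put $U_v=\diag(v)\otimes\diag(\chi)$. By \eqref{eq:gauss} and \eqref{eq:svd},
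\[
f_m-f_{2m}=\frac1{(2mN)^2}\int_0^1\!\!\int\sum_r\tau_r\,\esp\big[\Tr(A_1U_{w_r})\Tr(A_2U_{v_r})\big]\,\dd\pi_2\,\dd t .
\]
Exchanging the two halves of $[2m]$ preserves the law of the ensemble, fixes the coefficients, and changes the sign of $U_v$. So both traces have mean zero. As $\|U_v\|_2^2=2m$ for a unit vector $v$, their variances are at most $C\omega^2/N$ by \eqref{eq:poincare}. Therefore
\[
|f_m-f_{2m}|\le C\omega^4m^{-2}N^{-3/2}.
\]
Sum this over $m=1,2,4,\dots$ and multiply by $N$.
\end{proof}

\subsection{The sub-leading term}

We first identify $\cK$ as the deterministic equivalent of an entrywise product.

\begin{lemma}\label{lem:ladder}
For a Gaussian ensemble $Z$ and monomials $A$ and $B$,
\[
\big|\esp[A(Z)\circ B(Z)]-\cK(A,B)\big|_*=O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
We use induction on the degree of $A$. In degree $0$ the claim follows from \eqref{eq:had} and Lemma~\ref{lem:iso}. Let $A=Dx_aA'$. Separate the terms of \eqref{eq:K} according to whether the first variable lies in $A_0$, and apply \eqref{eq:E} when it does. This gives
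\begin{align}\label{eq:Krec}
\cK(A,B)={}&\sum_{A'=A_1x_bA_2}\cK\big(D\eta_{ab}(\cE A_1)A_2,B\big)\notag\\
&+\frac1N\sum_{B=B_1x_bB_2}(D\circ\cE B_1)\,T^{ab}\,\cK(A',B_2).
\end{align}
On the other hand, apply \eqref{eq:ibp} to $\esp[A_{ij}B_{ij}]=\sum_{p,q}D_{ip}\esp[Z^a_{pq}A'_{qj}B_{ij}]$. We find that $\esp[A\circ B]$ is the expectation of the sum, over the same factorizations, of
\begin{align*}
R_1&=(D\eta_{ab}(A_1)A_2)\circ B,\\
R_2&=N^{-1}\big(D(T^{ab}\circ A_1^t)A_2\big)\circ B,\\
R_3&=N^{-1}\sum_r\tau_r\,(D\diag(v_r)B_2)\circ(B_1\diag(w_r)A'),\\
R_4&=N^{-1}(D\circ B_1)\,T^{ab}\,(A'\circ B_2).
\end{align*}
In $R_3$ we have used \eqref{eq:svd}. By \eqref{eq:had},
\[
|R_2|_*\le\Gamma N^{-1},\qquad |R_3|_*\le\Gamma N^{-2}\sum_r\tau_r\le\Gamma N^{-1/2}.
\]

Replacing $A_1$ by $\cE A_1$ in $R_1$ costs at most $\Gamma N^{-1/2}\|\eta_{ab}(A_1-\cE A_1)\|_2$ in the norm $|\cdot|_*$. This has expectation $O(N^{-1/2})$ by Lemma~\ref{lem:iso}.

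For $R_4$, note that the $(i,q)$-entry of $(D\circ(B_1-\cE B_1))T^{ab}$ is the $i$th coordinate of $(B_1-\cE B_1)w$, where $w=(D_{ip}T^{ab}_{pq})_p$ is deterministic and of bounded length. By Lemma~\ref{lem:iso} this entry is $O(N^{-1/2})$ in $L^2$. The rows of $A'\circ B_2$ have absolute sums at most $\Gamma$. So replacing $B_1$ by $\cE B_1$ in $R_4$ also costs $O(N^{-1/2})$.

Thus $\esp[A\circ B]$ satisfies \eqref{eq:Krec} up to $O(N^{-1/2})$. The matrix $N^{-1}(D\circ\cE B_1)T^{ab}$ has entries $O(N^{-1})$, so left multiplication by it is bounded for $|\cdot|_*$. The induction hypothesis now completes the proof.
\end{proof}

\begin{lemma}\label{lem:twist}
We have $|\esp F(G)-\esp F(H)|\le C\omega^2$. For $F=\Tr Q$, the difference $\esp F(G)-\esp F(H)$ equals $\Lambda_2(Q)+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
The ensemble $\sqrt t\,G+\sqrt{1-t}\,H$ has profiles $(S,tT)$. The first claim follows from \eqref{eq:gauss} and \eqref{eq:had}. For $F=\Tr Q$, Lemma~\ref{lem:ladder} turns \eqref{eq:gauss} into
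\[
\frac1N\sum_{|V|=2}\Tr\big[T^{b_1b_2}\cK_t(Q_1,Q_2)\big]+O(N^{-1/2}),
\]
where $\cK_t$ is defined with $tT$ in place of $T$. A term of $\cK_t$ that selects $k-1$ variables in each of $Q_1$ and $Q_2$ gives $t^{k-1}$ times a term of $\Lambda_2(Q)$ with $2k$ cuts. Each term of $\Lambda_2(Q)$ with $2k$ cuts arises $k$ times, once for each pair of opposite cuts. Finally, $\int_0^1kt^{k-1}\dd t=1$.
\end{proof}

\begin{lemma}\label{lem:cum}
We have $|\esp F(\check X)-\esp F(G)|\le C\omega^5$. For $F=\Tr Q$, the difference $\esp F(\check X)-\esp F(G)$ equals $\Lambda_3(Q)+\Lambda_4(Q)+o(1)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:interp} with $l_e=4$ off the diagonal and $l_e=2$ on it. Then $\sum_e\esp|\check X_e|^{l_e+1}\le C\epsilon_N$, so $R=o(1)\omega^5$. For $e=\{i,j\}$ with $i\ne j$, \eqref{eq:deriv} shows that $\frac1{k!}\langle\cum_k(\check X_e),\partial_e^kF\rangle$ equals
\[
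N^{-k/2}\int\sum\cum_k(\check\xi^{b_1}_{i_1j_1},\dots,\check\xi^{b_k}_{i_kj_k})\,(A_1)_{j_1i_2}\cdots(A_k)_{j_ki_1}\,\dd\pi_k .
\]
The sum is over the orientations $(i_l,j_l)\in\{(i,j),(j,i)\}$. This expression is to be summed over $e$ and integrated against $\frac k2t^{k/2-1}\dd t$, which is a probability measure on $[0,1]$.

The entry of $A_l$ is diagonal exactly when the orientation changes between $l$ and $l+1$, read cyclically. So the number of diagonal entries is even. A product with at least two off-diagonal entries has absolute sum over $e$ at most $\Gamma N$, by \eqref{eq:had}. For $k=3,4$ such products contribute $O(\omega^4N^{-1/2})$.

For $k=3$ there remain the six orientations with two changes, and for $k=4$ the two alternating ones. These are the patterns in $\Lambda_3$ and $\Lambda_4$. By \eqref{eq:had} their absolute sums over $e$ are at most $\Gamma N^{3/2}$ and $\Gamma N^2$. This proves the first claim. With Lemma~\ref{lem:trunc} it also allows us to replace the cumulants of $\check\xi$ by those of $\xi$.

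Let $F=\Tr Q$, so that $A_l=Q_l(Y_t)$. We must replace each $A_l$ by $M_l$. For $k=4$ this costs $o(1)$, by Lemma~\ref{lem:iso} applied to the diagonal entries. For $k=3$, replacing $(A_1)_{jj}$ costs at most
\[
N^{-3/2}\sum_j\esp\Big[\Gamma\,|(A_1-M_1)_{jj}|\sum_i|(A_3)_{ji}|\Big]=o(1),
\]
and likewise for $(A_2)_{ii}$. The resulting sum has the form $N^{-3/2}\sum_j\esp(A_3z_j)_j$, with deterministic vectors $z_j$ of length $O(\sqrt N)$. By Lemma~\ref{lem:iso}, replacing $A_3$ by $M_3$ costs $o(1)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
$(i)$ By multilinearity we may assume $\|D_l\|\le1$. If $X$ has all moments, then $\mathbb P(X\ne\check X)=O(N^{-p})$ for every $p$, because $\epsilon_N\sqrt N\ge N^{3/8}$. The second moments of $\Tr Q(X)$ and $\Tr Q(\check X)$ grow at most polynomially in $N$, so their means differ by $o(1)$. Now add Lemmas~\ref{lem:lead}, \ref{lem:twist} and \ref{lem:cum}.

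$(ii)$ By \eqref{eq:bounded} each sequence $\Lambda(P^n)$ is bounded, which gives the assertion about subsequences. Put
\[
\nu_N(f)=\esp\Tr f(P(\check X))-N\int f\,\dd\mu_N .
\]
The three lemmas give $|\nu_N(e^{\ii\lambda x})|\le C(1+|\lambda|)^5$. They also give $\nu_N(p)=\Lambda(p(P))+o(1)$ for every polynomial $p$.

Choose $L$ so that $[-L,L]$ supports every $\mu_N$, and so that $\|P(Y)\|\le L$ whenever $\max_a\|Y_a\|\le K$. Let $g$ be a smooth function equal to $1$ on $[-L,L]$ and supported in $\Omega=[-L-1,L+1]$. For $f\in C^6$ of polynomial growth, \eqref{eq:norm} gives $\nu_N(f)=\nu_N(gf)+o(1)$. By Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\limsup_N|\nu_N(f)|\le C\int|\widehat{gf}(\lambda)|(1+|\lambda|)^5\,\dd\lambda\le C\|f\|_{C^6(\Omega)} .
\]
Polynomials are dense in $C^6(\Omega)$. So $p\mapsto\lim_N\Lambda(p(P))$ extends to a continuous functional $\nu$ on $C^6(\Omega)$, and $\nu_N(f)\to\nu(f)$. A compactly supported distribution is determined by its moments.

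It remains to undo the truncation. If two Hermitian matrices differ by a matrix of rank $r$, their eigenvalue counting functions differ by at most $r$. The traces of $f$ then differ by at most $r$ times the total variation of $f$. The rank of $P(X)-P(\check X)$ is at most $C$ times the number of truncated entries, whose expectation is $o(1)$.
\end{proof}

\section{Wick words and the freeness rules}

We begin with two facts about Wigner matrices. The pseudo-variance is arbitrary in both.

\begin{lemma}\label{lem:third}
For a Wigner family, $|\Lambda_3(Q)|\le CN^{-1/2}\log N\prod_l\|D_l\|$.
\end{lemma}

\begin{proof}
Each term of $\Lambda_3(Q)$ has the form $N^{-3/2}\Tr(RM)$, where $\|M\|\le C\prod_l\|D_l\|$ and $R$ is a matrix of third cumulants. The matrix $R$ is constant above the diagonal, constant below it, and zero on it. A triangular matrix of ones splits into two such matrices of half the size and a rectangle of ones, whose trace norm is at most $N/2$. Iterating gives $\|R\|_1\le CN\log N$.
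\end{proof}

\begin{lemma}\label{lem:adm}
The algebra generated by a Wigner matrix with all moments and its transpose is admissible.
\end{lemma}

\begin{proof}
The moments of the norm are bounded, by Lemma~\ref{lem:trunc} and the estimate $\mathbb P(X\ne\check X)=O(N^{-p})$. For \eqref{eq:adm} we count walks, as in \cite[\S2.1]{agz}.

The expectation attached to a closed walk depends only on the relative order of its vertices. So for a word $y$ of length $n$ we have $\esp\tr y=N^{-n/2-1}\sum_v\alpha_v\binom Nv$, with $\alpha_v$ independent of $N$. A contributing walk with $v$ vertices uses each of its edges at least twice, so $v\le n/2+1$. For even $n$ we thus get a polynomial in $N^{-1}$. For odd $n$ the graph of the walk is not a tree, so $v\le(n-1)/2$ and $\esp\tr y=O(N^{-3/2})$. Hence $\phi$ and $\phi'$ exist.

Next consider $\esp\prod_{l=1}^k(\tr y_l-\esp\tr y_l)$, for $k\ge2$ words of total length $n$. Each walk must share an edge with another one. So their union has at most $k/2$ components and at most $(n+k)/2$ vertices. For $k=2$, equality would require a tree with each edge used exactly twice, whereas a shared edge of a tree is used at least four times. So the expectation is $O(N^{-3/2})$ for all $k\ge2$, and \eqref{eq:adm} follows.
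\end{proof}

The next construction is the usual free Wick product; compare its use for fluctuations in \cite{ms}.

\begin{notation}
To \emph{contract} two neighbouring variables of a monomial is to replace $x_aDx_b$ by $\eta_{ab}(D)$. The \emph{Wick word} of a monomial $Q$ of degree $m$ is
\[
[Q]=\sum_\alpha(-1)^{|\alpha|}Q_\alpha .
\]
Here $\alpha$ runs over the sets of disjoint pairs $\{p,p+1\}\subseteq[m]$, and $Q_\alpha$ is obtained by contracting these pairs.
\end{notation}

The matrix $\cE(Q_\alpha)$ is the part of $\cE(Q)$ that comes from non-crossing pairings containing $\alpha$. Every non-empty non-crossing pairing has a pair of neighbours. So inclusion-exclusion gives
\begin{equation}\label{eq:wick0}
\cE[Q]=0\qquad\text{if }m\ge1 .
\end{equation}
Directly from the definition, $[Q][Q']=[QQ']$ if one factor has degree $0$, or if the contraction across the junction is zero.

We consider products $y=y_1\cdots y_n$, $n\ge2$, in which cyclically adjacent factors have different colours and $y_l=[B_l]$. Each $B_l$ is either a deterministic matrix or a monomial of positive degree in one colour. We call $y$ \emph{reduced} in either of the following situations.
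\begin{itemize}
\item[(D)] The $B_l$ of positive degree have diagonal coefficients, and the factors of colour $0$ have zero diagonal.
\item[(S)] $X$ is a Wigner family with real pseudo-variances, the $B_l$ of positive degree have coefficients $\one$, and the factors of colour $0$ have zero trace.
\end{itemize}
In situation (S) the profile $S^{ab}_{ij}=c_{ab}$ is constant, so $\eta_{ab}(D)=c_{ab}\tr(D)\one$.

Read $Q=B_1\cdots B_n$ cyclically as $x_{a_1}D_1\cdots x_{a_m}D_m$. We call the $D_l$ the \emph{gaps}. A gap is \emph{marked} if it contains a factor of colour $0$. We say that $y$ is \emph{symmetric} if $m$ is even and the half-turn $l\mapsto l+m/2$ preserves the colours of the variables and the marks of the gaps.

\begin{lemma}\label{lem:wick}
Let $y$ be reduced.
\begin{itemize}
\item[$(i)$] $\cE(y)=0$, and $\Lambda(y)$ is the contribution of the single set $V=[m]$ to $\Lambda(Q)$.
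\item[$(ii)$] $\cK(y_l,y_{l'})$ is the term of $\cK(B_l,B_{l'})$ in which all variables are selected. It is zero if the degrees differ.
\item[$(iii)$] $y$ is symmetric if and only if $n$ is even and $y_l$, $y_{l+n/2}$ have the same colour and degree for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
The contraction across a marked gap is zero, and so is that of two variables of different colours. Hence $y=[Q]$, and $\cE(y)=0$ by \eqref{eq:wick0}.

In $\Lambda([Q])$ we first choose $\alpha$ and then a set $V$ of uncontracted positions. Reverse the order of these choices. For fixed $V$, the pairs are chosen independently in the segments into which $V$ divides $Q$. The terms of $\Lambda$ are multilinear in the $M_l$, so summing over $\alpha$ replaces each segment by its Wick word. The last and first segments together form one cyclic piece. Their Wick words multiply to the Wick word of that piece, since the contraction of the last variable of $Q$ with the first is zero. Thus each $M_l$ is replaced by $\cE[Q_l]$. By \eqref{eq:wick0} only $V=[m]$ survives. This proves $(i)$, and the same exchange of sums in \eqref{eq:K} proves $(ii)$.

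For $(iii)$, the boundaries between the factors $y_l$ are determined by the marks and the changes of colour. So if $y$ is symmetric, the half-turn permutes the $n$ factors and preserves their cyclic order. It fixes no factor, since each occupies a proper arc. Being an involution, it is the shift by $n/2$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By induction on the degree, a bounded polynomial with diagonal coefficients is a sum of boundedly many Wick words with bounded diagonal coefficients. By \eqref{eq:wick0}, its part of degree $0$ is its image under $\cE$. For our $y_l$ this image is diagonal and has zero diagonal, so it vanishes. We may therefore assume that $y=y_1\cdots y_n$ is reduced of type (D). By Theorem~\ref{thm:exp} and Lemma~\ref{lem:wick}, $\esp\Tr y(X)=\Lambda(y)+o(1)$, and only $V=[m]$ contributes.

The terms $\Lambda_3$ and $\Lambda_4$ require all variables to have one colour. In that case $n$ is twice the number of marked gaps, so there is at least one. A marked gap has zero diagonal. Hence $\Lambda_4(y)=0$, and $\Lambda_3(y)=0$ unless there is exactly one marked gap, that is, unless $n=2$. For $n=2$ we use Lemma~\ref{lem:third}.

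There remains $\Lambda_2(y)$. It is zero for odd $m$, and for $m=2r$ it equals
\begin{equation}\label{eq:twistword}
N^{-r}\Tr\Big[\prod_{l=1}^rT^{a_la_{l+r}}(D_l\circ D_{l+r})\Big].
\end{equation}
This vanishes unless $y$ is symmetric. Indeed, $T^{ab}=0$ for different colours, and the entrywise product of a marked and an unmarked gap is zero. By parts $(ii)$ and $(iii)$ of Lemma~\ref{lem:wick}, the main term in the theorem also vanishes unless $y$ is symmetric.

If $y$ is symmetric, insert part $(ii)$ into that main term. For diagonal matrices $\beta,\beta',\gamma,\gamma'$ we have
\[
(\beta\circ\beta')(D\circ D')(\gamma\circ\gamma')=(\beta D\gamma)\circ(\beta'D'\gamma').
\]
Applying this at the junctions between the factors gives \eqref{eq:twistword}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:exp}$(i)$ conditionally on $\cD$. The error remains $o(1)$ in expectation, since the norms in $\cD$ have bounded moments.

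\smallskip\noindent\emph{The leading term.}
Since $\eta_{ab}=c_{ab}\tr$, the functional $\tr\cE$ is the free product of $\tr$ and the law of a semi-circular family with covariance $(c_{ab})$; see \cite[Lecture~22]{ns}. For fixed $y\in\cA$, $\tr\cE(y)$ is a fixed polynomial in normalized traces of elements of $\cD$. So \eqref{eq:adm} gives
\[
\esp\tr\cE(y)=\psi_N(y)+o(N^{-1}),
\]
where $\psi_N$ is the free product of $\phi+N^{-1}\phi'$ on $\cD$ and the semi-circular law. In particular $\esp\tr$ converges on $\cA$ to a functional $\phi$ for which $\cD$ and the $\cA_u$ are free.

Let $y=y_1\cdots y_n$, $n\ge2$, be cyclically alternating with $\phi(y_l)=0$. Write each factor from $\cD$ as a $\psi_N$-centred element plus a scalar of size $O(N^{-1})$, and expand. The terms with at most one scalar have $\psi_N$-value zero, by freeness and traciality. Thus $\psi_N(y)=O(N^{-2})$, and
\[
\esp\Tr y=\esp\Lambda(y)+o(1).
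\]

\noindent\emph{The correction.}
By linearity we may assume that the factors from the $\cA_u$, $u\in J$, are Wick words of positive degree. For a factor $d\in\cD$, \eqref{eq:adm} gives $\esp|\tr d|^2\to0$. So by \eqref{eq:bounded} we may replace $d$ by $d-\tr d$, apply Lemma~\ref{lem:wick} in situation (S), and undo the replacement, at a total cost $o(1)$. The gaps $d_1,\dots,d_m$ are now elements of $\cD$, each either centred or equal to $1$.

The term $\Lambda_3$ is negligible by Lemma~\ref{lem:third}. Let $\Pi$ be the orthogonal projection onto the constant vectors. For $a,b$ of colour $u$,
\begin{equation}\label{eq:Twig}
N^{-1}T^{ab}=c_{a\bar b}\,\Pi+N^{-1}\kappa'_u\one,\qquad\text{and}\qquad\Pi(A\circ B)\Pi=\tr(AB^t)\,\Pi .
\end{equation}
Expand \eqref{eq:twistword} accordingly. A term that contains both $\Pi$ and $N^{-1}\kappa'_u$ has rank at most one and is $O(N^{-1})$. The term without $\Pi$ is $O(N^{1-r})$. Hence
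\begin{equation}\label{eq:defect}
\esp\Tr y=\prod_{l=1}^rc_{a_l\bar a_{l+r}}\,\phi(d_ld_{l+r}^t)+\Theta_N(y)+o(1),
\end{equation}
where $m=2r$, and the product is read as $0$ for odd $m$. The defect $\Theta_N(y)$ is zero unless all variables have one colour $u$ and $m\in\{2,4\}$. For $m=2$ and $m=4$ it is, respectively,
\begin{gather}
\frac{\kappa_u'}N\sum_i\esp[(d_1)_{ii}(d_2)_{ii}],\label{eq:def2}\\
\frac1{N^2}\sum_{i,j}\big(\re\zeta+\ii\sgn(j-i)\im\zeta\big)\,\esp[(d_1)_{jj}(d_2)_{ii}(d_3)_{jj}(d_4)_{ii}],\label{eq:def4}
\end{gather}
with $\zeta=\cum_4(\xi^{a_1}_{12},\xi^{a_2}_{21},\xi^{a_3}_{12},\xi^{a_4}_{21})$. Every $\zeta\in\cZ$ occurs, together with every choice of gaps in which at least one is centred and the others are centred or $1$.

We claim that the product in \eqref{eq:defect} is the right side of \eqref{eq:rule}. Since $c_{ab}=c_{\bar b\bar a}$, the transpose of a Wick word is the Wick word of the transposed monomial. By the inclusion-exclusion that gave \eqref{eq:wick0}, only the nested pairing contributes to the trace of a product of two Wick words. So
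\[
\phi\big([x_{a_1}\cdots x_{a_p}]\,[x_{b_1}\cdots x_{b_q}]^t\big)=\delta_{pq}\prod_{l=1}^pc_{a_l\bar b_l}.
\]
By Lemma~\ref{lem:wick}$(iii)$, the two expressions both vanish unless $y$ is symmetric, and in that case they have the same factors. This proves the claim.

Consequently (F) implies that $\Theta_N(y)\to0$ for all such $y$. The converse holds too, once we know that $\phi'$ then exists on all of $\cA$. By centring and induction on the length, $\cA$ is spanned modulo commutators by the words $y$ and the individual algebras. On the individual algebras $\phi'$ exists, by assumption and by Lemma~\ref{lem:adm}. So (F) holds if and only if all the expressions \eqref{eq:def2} and \eqref{eq:def4} tend to zero.

\smallskip\noindent\emph{The three cases.}
In case $(a)$ these expressions vanish identically. In case $(b)$ only the imaginary part of $\zeta$ in \eqref{eq:def4} remains. By multilinearity and $\sum_{i,j}\sgn(j-i)=0$, the condition is that $\cD$ be balanced.

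In case $(c)$ flatness is sufficient by the Cauchy--Schwarz inequality, because some gap is centred. For necessity, let $\phi(d)=0$ and put $q=N^{-1}\sum_i|d_{ii}|^2$. If some $\kappa_u'\ne0$, take the gaps $(d,d^*)$; then \eqref{eq:def2} equals $\kappa'_u\esp q$. Otherwise some $\re\zeta\ne0$, and we take the gaps $(d,d,d^*,d^*)$; then \eqref{eq:def4} equals $(\re\zeta)\,\esp q^2$. In either case (F) forces $\esp q\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
If all pseudo-variances are real, take $\cD=\C$ in Theorem~\ref{thm:main}. In general, put $y_u=W_uW_u^t-\re\theta_u$ and $\beta_i=N^{-1}\sum_j\sgn(j-i)$. The matrix $\esp y_u$ is diagonal, with entries $\ii\beta_i\im\theta_u+O(N^{-1})$. Also $\sum_i\beta_i=0$ and $N^{-1}\sum_i\beta_i^2\to1/3$.

If $\theta_1$ and $\theta_2$ are not real, then $\esp\tr y_u\to0$ while
\[
\esp\tr(y_1y_2)\to-\tfrac13\im\theta_1\im\theta_2\ne0 .
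\]
So the pairs $\{W_1,W_1^t\}$ and $\{W_2,W_2^t\}$ are not even asymptotically free.

If only $\theta_1$ is not real, let $\cD$ be generated by $W_1$ and $W_1^t$. It is admissible by Lemma~\ref{lem:adm}. For $d_2=y_1$ and $d_1=d_3=d_4=1$, the sum in the definition of a balanced algebra tends to $\frac{\ii}3\im\theta_1$. Hence $\cD$ is neither balanced nor flat. By Theorem~\ref{thm:main}, freeness holds exactly when the other matrices fall under case $(a)$.
\end{proof}

\section{Concluding Remarks}

\begin{remark}\label{rem:recover}
Take a Wigner family with real pseudo-variances and a word $Q$ with coefficients $\one$. Then $M_l=\phi(Q_l)\one$. By \eqref{eq:Twig}, $\Lambda(Q)$ converges to the sum over $V$ of $\prod_l\phi(Q_l)$ times the following weights:
\begin{itemize}
\item $\prod_{l\le k}c_{b_l\bar b_{l+k}}$ when $|V|=2k$;
\item an additional $\kappa'_u$ when $|V|=2$ and both variables have colour $u$;
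\item an additional $\re\cum_4(\xi^{b_1}_{12},\xi^{b_2}_{21},\xi^{b_3}_{12},\xi^{b_4}_{21})$ when $|V|=4$.
\end{itemize}
The first weight gives the sum over symmetric non-crossing annular pairings, with $V$ carrying the through strings \cite[Remark~21]{mi}. The other two are the infinitesimal cumulants $\kappa_2'$ and $\kappa_4'$ found in \cite{gm}. By Theorem~\ref{thm:exp}$(ii)$, these cumulants still determine the $1/N$ correction to the spectral measure of every self-adjoint polynomial when the entries have only four moments. For Gaussian matrices, the description of this correction as a compactly supported distribution goes back to Schultz \cite{sc}.
\end{remark}

\begin{remark}
The failure of (F) can be seen directly. For $U=\diag(e^{2\pi\ii j/N})_j$ and $N\ge2$ we have
\[
\esp\Tr(WUWU^*)=s^2-\sigma^2,
\]
whereas \eqref{eq:rule} predicts the limit $\theta$. For a symmetric matrix of independent signs these numbers are $0$ and $1$. On the other hand, an admissible algebra generated by circulant matrices is flat, and so is one generated by matrices of bounded rank.
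\end{remark}

\begin{remark}
Case $(b)$ occurs. Let $s^2=1$ and $W_{12}=e^{\ii\pi/8}R\upsilon$, where $\upsilon$ is a uniform fourth root of unity and $R\geq0$ is bounded and independent of $\upsilon$, with $\esp R^2=1$ and $\esp R^4=2$. Then $\kappa'=0$ and $\cZ=\{0,\pm2\ii\}$. Along even $N$, statement (F) holds for the algebra generated by $\diag(1,-1,1,-1,\dots)$. It fails for the algebra generated by $\one_{N/2}\oplus(-\one_{N/2})$, although the two generators are conjugate by a permutation.
\end{remark}

\begin{remark}
For general ensembles $\Lambda_3$ cannot be dropped. Let $N$ be a power of $2$ and let $O$ be a symmetric Hadamard matrix. Put $X=O\circ W$ with $W$ a real Wigner matrix, and let $D$ be the off-diagonal part of $N^{-1/2}O$. Then $\|D\|\le2$ and $\Lambda_3([x^3]D)\to\esp W_{12}^3$. So the restriction on $n=2$ in Theorem~\ref{thm:diag} is needed. We have not tried to optimize the smoothness required in Theorem~\ref{thm:exp}$(ii)$.
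\end{remark}

\end{document}
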